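# An Action Model for Every Adversary and Every Eventual Failure Detector

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tasks solvable wait-free in read/write memory are those solvable by iterating one finite action model, the immediate snapshot. We give such a description for every shared-memory system that combines a crash adversary, an eventual failure detector and set-agreement objects, all three arbitrary. The action model is an explicit subcomplex of an iterated chromatic subdivision. It depends only on a finite table of integers, which records how well each group of agents can agree. This table is a complete invariant for all tasks, colored or not, so for a fixed number of agents these systems fall into finitely many classes. The proof relates agreement to the dimension of families of executions. Finally, we show that the restriction to eventual detectors is necessary: with six agents, general failure detectors fall into continuum many classes.

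## 1 Introduction

In dynamic epistemic logic (DEL), communication is described by an *action model*. Goubault, Ledent and Rajsbaum [19] showed that action models act on simplicial complexes, and that solving a task amounts to finding a simplicial map out of the updated complex. They treated the immediate snapshot, whose iterations capture wait-free read/write memory [20]. They expected many other systems to admit a similar treatment, and proposed studying systems with stronger objects.

It is far from clear that such action models exist. An action model describes finitely many rounds, whereas an adversary or a failure detector constrains only the infinite behavior of a run. An object can be called at times that fit no round structure. In distributed computing, the problem is to find an *affine task*: a subcomplex of an iterated chromatic subdivision whose iterations solve the same tasks as the system. Gafni, He, Kuznetsov and Rieutord [15] conjectured that affine tasks exist for a large class of systems. Kuznetsov, Rieutord and He [24] found them for the *fair* adversaries, and suggested that an extension to all practical restrictions of wait-freedom would give a complete computability theory for shared memory.

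Our first goal is to construct the affine task for all adversaries, all eventual failure detectors, all set-agreement objects, and all their combinations (Theorem 1). An eventual detector may give arbitrary answers for a finite time, as $\Omega$ and $\Diamond\mathcal P$ do. We assume nothing else about its specification. The objects include consensus among any given groups of agents, and hence test-and-set, fetch-and-add, swap and stacks.

Another goal is to compare these systems. Let $\alpha(P,Q)$ be the best level of set agreement achievable when all correct agents lie in $P$ and at least one lies in $Q$. We prove that one system solves all the tasks of another exactly when its function $\alpha$ is pointwise no larger (Theorem 2). The picture changes for detectors whose first answers already carry guarantees. These have continuum many different powers, so some have no affine task (Theorem 3).

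The proofs use families of partial executions parametrized by a polyhedron. An agent can be made to take a step throughout such a family, except along a wall of codimension one. A $j$-set agreement object can be made to answer except along a wall of codimension $j$. If a family of dimension $k$ cannot be driven to a decision, the agents can discover the responsible walls at run time and use them to solve $k$-set agreement. Otherwise the family yields a protocol with a bounded number of rounds.

**Related work.** Affine tasks were known for $t$-resilience [28], for set-agreement objects shared by all agents [15], for fair adversaries [24], and for $k$-test-and-set [23]. Those complexes are more economical than ours. The general characterizations of [18, 4] rely on infinite objects, and the iterated models of [26] represent particular detectors by conditions on infinite runs.

Adversaries were classified for colorless tasks in [10, 16]. Kuznetsov and Rieutord [22] introduced a one-argument agreement function, proved that it classifies fair adversaries, and showed that it fails in general; see also [27]. Our two-argument function appears, for adversaries, inside their definition of fairness. Zieliński [29] compares eventual detectors by mutual implementability. The classification of tasks in [9] concerns a different model, in which separate processes query the detector.

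We borrow several ideas. Sampling a detector is due to [7], and extracting information from a simulation that fails to terminate follows [30, 17]. Walls play the role of blocked simulators in the BG simulation [5], and the induction on them comes from classical dimension theory [21]. Lemma 7 uses devices from [2, 14]. Our two-round blocks adapt the constructions of [15, 24].

## 2 Shared-memory systems and their action models

We define here the systems under study and attach an action model to each. The set of agents is $A=\{a_0,\dots,a_n\}$.

**Tasks.** A *task* $(\mathcal I,\mathcal O,\Delta)$ consists of finite chromatic complexes of inputs and outputs, with $\mathcal I$ pure of dimension $n$, and a monotone map $\Delta$ from simplexes of $\mathcal I$ to subcomplexes of $\mathcal O$. An agent *participates* once it takes a step. Whenever the participants have inputs $\sigma$, the decisions must form a simplex of $\Delta(\sigma)$.

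The tasks of [19] are a special case. Put $\tau\in\Delta(\sigma)$ if, for every input facet $X\supseteq\sigma$, the simplex $\tau$ is a face of an action whose precondition holds at $X$.

**Systems.** A *sample* is a pair $(a,d)$ of an agent and a detector value, taken from a fixed countable set. A *history* is an infinite sequence $w$ of samples, and $\inf(w)$ is the set of agents occurring in it infinitely often.

An object of *type* $(B,j)$, with $B\subseteq A$ and $j\ge1$, can be called once by each member of $B$. A call proposes a value and later returns a value proposed so far. At most $j$ distinct values are returned.

**Definition 1.** A *system* $M$ consists of a set of object types and a nonempty set $\mathcal D$ of histories such that:

- **(S)** if $w\in\mathcal D$ and $w'$ is a subsequence of $w$ with $\inf(w')=\inf(w)$, then $w'\in\mathcal D$.

It is *eventual* if every agent belongs to $\inf(w)$ for some $w\in\mathcal D$, and:

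- **(E)** $uw\in\mathcal D$ for every $w\in\mathcal D$ and every finite sequence $u$ of samples.

The agents share an atomic snapshot memory and countably many objects of each type. A protocol is deterministic, has countably many local states, and need not be computable. Each agent repeats the following *cycle* of separate steps forever, even after deciding:

1. Scan the memory.
2. Receive the response to its pending call, if any.
3. Query the detector, and possibly decide.
4. Possibly call an object.
5. Write.

Any protocol can be padded into this form. A *run* is an infinite interleaving of steps whose sequence $w$ of queries and answers belongs to $\mathcal D$. Its *correct* agents are those of $\inf(w)$. A protocol *solves* a task if, in every run, it respects $\Delta$ and every correct agent decides.

An adversary [10] is a family $\mathcal C$ of *live sets*, which we assume to cover $A$. It gives the eventual system $\mathcal D=\{w:\inf(w)\in\mathcal C\}$. A failure detector [7] gives the set of sequences of answers that its queries can receive. This set satisfies (S), and it satisfies (E) if the detector may err arbitrarily for a finite time.

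By (S), protocols can be run in parallel, and we always keep subroutines running after they return. In an eventual system, every finite sequence of steps is a prefix of a run. If the protocol solves a task, the sequence can be prolonged until all agents have decided, by making each agent correct in turn. Systems are eventual unless stated otherwise.

**The agreement function.** A *pair* is $(P,Q)$ with $\emptyset\ne Q\subseteq P\subseteq A$. Agents outside $P$ are its *outsiders*. A *$(P,Q)$-run* is a run whose set $C$ of correct agents satisfies $C\subseteq P$ and $C\cap Q\neq\emptyset$.

**Definition 2.** The number $\alpha_M(P,Q)$ is the least $k\ge0$ for which there is a protocol with the following properties. Every agent proposes an element of $A$. In every run, at most $k$ values are decided, and all were proposed. In every $(P,Q)$-run, all correct agents decide.

Write $\alpha=\alpha_M$. Clearly $\alpha(A,Q)\geq1$. Also,
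$$\alpha(P',Q')\le |Q'|,\qquad \alpha(P',Q')\le \alpha(P,Q)+|X|,\quad\text{where } X=(P'\setminus P)\cup(Q'\setminus Q). \tag{1}$$
For the first bound, decide a posted proposal of a member of $Q'$. For the second, decide a posted proposal of a member of $X$ or the result of the protocol for $(P,Q)$, whichever comes first. This terminates because a $(P',Q')$-run with no correct agent in $X$ is a $(P,Q)$-run.

In the *$(P,Q,k)$-election* task, each member of $Q$ names a participant that is either in $Q$ or an outsider. At most $k$ members of $Q$ may be named. The other agents output a dummy value.

**Lemma 1.** *The $(P,Q,k)$-election is solvable in $M$ if and only if $\alpha(P,Q)\le k$.*

*Proof.* Suppose $\alpha(P,Q)\le k$. Every agent posts its name. As soon as it sees the name of a member of $Q$, it proposes that name to the protocol of Definition 2. A member of $Q$ returns the decided name or the name of an outsider, whichever it sees first. If it is correct and never sees an outsider, the run is a $(P,Q)$-run, so it terminates.

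Conversely, let the agents of $P$ post their proposals and run the election, while outsiders abstain. Each member of $Q$ announces the proposal of the agent it elected, and everybody decides an announced value. By (S), deleting the outsiders' steps from a $(P,Q)$-run leaves a run, so all correct agents decide. ∎

**The action model.** In an immediate snapshot round, the agents are partitioned into an ordered sequence of classes, and each agent sees its own class and the earlier ones. For an execution of two rounds, let $H_a$ be the set of agents that $a$ has heard of, directly or indirectly. These sets are nested. Let $H_Q$ be the smallest $H_a$ with $a\in Q$.

**Definition 3.** The *block* $L(P,Q,k)$ is the complex of two-round executions such that
$$H_Q\not\subseteq P\qquad\text{or}\qquad |H_Q\cap Q|\le k .$$

Order the $N=3^{n+1}-2^{n+1}$ pairs arbitrarily. An action of $\mathcal A_\alpha$ consists of an input facet, which is its precondition, and an execution of $2N$ rounds. We require that the two rounds assigned to each pair $(P,Q)$, considered on their own, belong to $L(P,Q,\alpha(P,Q))$. An agent cannot distinguish two actions if it has the same full-information view in both.

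Iterating $r$ times gives a pure subcomplex $\mathcal I[\mathcal A_\alpha^r]$ of the $2Nr$-th chromatic subdivision of $\mathcal I$. Thus $\mathcal A_\alpha$ is an affine task. The *carrier* of a simplex is the set of inputs that its agents have heard of.

**Lemma 2.** *The $(P,Q,k)$-election is solved by one execution of $L(P,Q,k)$.*

*Proof.* Let $a\in Q$. If $H_a$ contains an outsider, $a$ names one. Otherwise $H_Q\subseteq P$, so $|H_Q\cap Q|\le k$. Among the members of $Q$ that it sees in the second round, $a$ then names one, $b$, with the smallest first view. The candidates include a member $q$ of $Q$ with the smallest second view. Hence $b$ lies in the first view of $q$, which is contained in $H_q=H_Q$. ∎

We can now state the main result, which is proved in Section 4.

**Theorem 1 (computability).** *Let $M$ be an eventual system and $\alpha=\alpha_M$. A task $(\mathcal I,\mathcal O,\Delta)$ is solvable in $M$ if and only if, for some $r$, there is a chromatic simplicial map*
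$$\delta:\mathcal I[\mathcal A_\alpha^r]\longrightarrow\mathcal O$$
*such that $\delta(\tau)\in\Delta(\operatorname{carrier}\tau)$ for every simplex $\tau$.*

For the tasks of [19], this is their definition of solvability, applied to the action model $\mathcal A_\alpha^r$.

## 3 Families of executions

In this section we relate $\alpha$ to dimension. Fix a protocol $\Pi$ that solves $(\mathcal I,\mathcal O,\Delta)$ in $M$.

### 3.1 States

We represent partial executions by sets of *items*. Each item has finitely many *prerequisites*, and $<$ is the order they generate. There are four kinds of items.

- An *input* is a vertex of $\mathcal I$. It has no prerequisites.
- A *cut* is a finite set of events, which are its prerequisites. It represents the result of a scan.
- An *event* is a cycle of an agent $a$. It consists of an input of $a$, a cut $m$, a detector value and, if the last event of $a$ in $m$ called an object, a selection for that object. The input, cut and selection are its prerequisites. Its *rank* is one plus the number of events of $a$ in $m$. From these data, $\Pi$ determines what it decides, calls and writes.
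- A *selection* $(o,e)$ allows the object $o$ to return the value proposed by an event $e$ that calls $o$. Its prerequisite is $e$. We require that no selection for $o$ lie below $e$.

The events of $a$ of a given rank form a *slot*, with *group* $\{a\}$ and *capacity* $1$. The selections for an object of type $(B,j)$ form a slot with group $B$ and capacity $j$.

**Definition 4.** A *state* is a finite set of items, closed under prerequisites, in which the inputs form a simplex of $\mathcal I$, the cuts are nested, and no slot exceeds its capacity.

Items are built inductively, and an item is admitted only if it forms a state together with everything below it. There are countably many items. We will use the following immediate facts.

- A subset of a state that is closed under prerequisites is a state.
- No member of a slot lies below another member of that slot.
- If a cut $m'$ lies below a cut $m$, then $m'\subsetneq m$. Indeed, $m'$ lies below an event of $m$, so it cannot contain that event.
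- Consequently, the events of an agent in a state have consecutive ranks, and each belongs to the cut of the next.

The *words* of a set of items are the sequences of samples along its chains of events $e_1<\dots<e_l$.

**Lemma 3.** *Let $z$ be a state, or the union of an increasing sequence of states. Let $w$ be a history that has every word of $z$ as a subsequence. Then there is a sequence of steps of $\Pi$ whose cycles are the events of $z$, except that an agent's last write may be missing, and whose queries form a subsequence of $w$.*

*Proof.* Let $p(e)$ be the first position of $w$ that carries the sample of $e$ and exceeds $p(e')$ for all events $e'<e$. This position exists: by induction, it is where the leftmost embedding of some chain ending in $e$ terminates. The map $p$ is injective, because events of the same agent are comparable.

Schedule the response, query and call of $e$ at times $p(e)-\frac14$, $p(e)$ and $p(e)+\frac14$. Process each cut $m$ at time $\frac12+\max_{e\in m}p(e)$, with $\max\emptyset=0$, breaking ties by inclusion. To process $m$, perform the outstanding writes of its events, and then the scans of the events whose cut is $m$.

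Each agent's steps are in the right order, and each scan sees exactly the writes of its cut. Each response follows the call whose value it returns, and the capacities bound the number of values returned. ∎

By (E), some history in $\mathcal D$ begins with all the words of a given state. Lemma 3 therefore gives the following property.

**(Safety)** *The decisions in a state with inputs $\sigma$ form a simplex of $\Delta(\sigma)$.*

### 3.2 Extending families

Polyhedra are compact and carry the sup norm, so their closed neighborhoods are polyhedra. A polyhedron of negative dimension is empty.

**Definition 5.** A *family* is a map $x$ from a polyhedron $K$ to states, such that finitely many items occur and each occurs on a closed subpolyhedron. We put $\dim x=\dim K$. It is a *$P$-family* if at every point exactly the agents of $P$ have inputs. An *extension* of $x$ is a family $x'$ on $K$ such that, for all $t$, the state $x'(t)$ contains $x(t)$ and has the same inputs.

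Two observations will be used throughout. First, an extension over a closed subpolyhedron, completed by $x$ elsewhere, is an extension of $x$. So the pieces of a finite closed cover can be treated one after another.

Second, define the *thickening*
$$x^\varepsilon(t)=\bigcup\{x(t'):\|t-t'\|\le\varepsilon\}.$$
For small $\varepsilon>0$, compactness implies that the items of $x^\varepsilon(t)$ occur together at some point. Hence $x^\varepsilon$ is a family. If $x$ is a $P$-family, then $x^\varepsilon$ extends $x$. For the rest of this section, all families are $P$-families.

The next lemma says that a write can be made visible without any wall.

**Lemma 4.** *If an event $g$ occurs at every point of $x$, then $x$ has an extension in which every point has a cut containing $g$. The only items of this extension that do not occur in $x$ are cuts.*

*Proof.* Let $m_1,\dots,m_r$ be the cuts of $x$ that do not contain $g$, and let $F_i$ be the set where $m_i$ occurs. The cut of $g$ is among them and occurs everywhere. Choose $\varepsilon$ such that $x^\varepsilon$ is a family. Put $\varepsilon_i=\varepsilon/(1+|m_i|)$ and
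$$U_i=\{t: d(t,F_i)\le\varepsilon_i,\ \text{ and } d(t,F_l)\ge\varepsilon_l\text{ whenever }|m_l|>|m_i|\}.$$
These closed sets cover $K$: given $t$, take a largest $m_i$ with $d(t,F_i)\le\varepsilon_i$. On $U_i$, add the cut $m_i\cup\{g\}$ and everything below it.

Apart from these added cuts, all items at $t$ belong to the state $x^\varepsilon(t)$. So we only need to compare $m_i\cup\{g\}$, for $t\in U_i$, with each other cut present at $t$. Note that $m_i\in x^\varepsilon(t)$.

- Another added cut $m_l\cup\{g\}$ is comparable with it, since $m_i$ and $m_l$ are comparable.
- A cut of $x^\varepsilon(t)$ containing $g$ is comparable with $m_i$, so it contains $m_i\cup\{g\}$.
- If $m_l$ is present, then either $t\in F_l$, or $m_l$ lies below some $m_h$ with $t\in U_h$. In the second case $F_h\subseteq F_l$ and $\varepsilon_h<\varepsilon_l$. In both cases $d(t,F_l)<\varepsilon_l$. Hence $|m_l|\le|m_i|$, and $m_l\subseteq m_i$. ∎

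Filling a slot does create a wall. Fix a property of states, called *good*, that is preserved under enlargement. A family is good if all its states are. An item is *enabled* at a point if its prerequisites are present there.

**Lemma 5.** *Let $S$ be a slot of capacity $j$. Let $S_0\subseteq S$ be a finite set containing the members of $S$ that occur in $x$, and suppose that at every point some member of $S_0$ is enabled.*

*Then there is a subpolyhedron $K'$ with $\dim K'\le\dim x-j$, and an extension $y$ of $x|_{K'}$ that uses only items of $x$ and no member of $S$, with the following property. If $y$ has a good extension $y'$ without members of $S$, then $x$ has an extension, using only items of $x$, $y'$ and $S_0$, in which every point is good or contains a member of $S$.*

*Proof.* Write $S_0=\{e_1,\dots,e_r\}$. Let $E_i$ be the set where $e_i$ is enabled, and $F_i\subseteq E_i$ the set where it is present. Choose $\varepsilon$ such that $x^\varepsilon$ is a family, and triangulate $K$ with mesh at most $\varepsilon/3$.

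Label each vertex $v$ by an index $i$ with $d(v,F_i)\le\varepsilon/3$, if there is one. Otherwise label it by an index $i$ with $v\in E_i$. Let $D_i$ be the set of points whose largest barycentric coordinate is attained at a vertex labeled $i$. The $D_i$ are closed and cover $K$, and $D_i$ lies within distance $\varepsilon$ of $E_i$.

On $D_i$, add all items strictly below $e_i$. The result $x_1$ is a family, since $x_1(t)\subseteq x^\varepsilon(t)$. No member of $S$ has been added. Define
$$I(t)=\{i:t\in D_i\cup F_i\},\qquad K'=\{t:|I(t)|>j\},\qquad y=x_1|_{K'}.$$

Suppose $t$ belongs to some $F_l$. Every vertex of the smallest simplex containing $t$ then has a label $i$ with $d(t,F_i)\le 2\varepsilon/3$. Thus $e_i\in x^\varepsilon(t)$ for all $i\in I(t)$, and $|I(t)|\le j$. It follows that $K'$ avoids every $F_l$. At a point of $K'$, therefore, at least $j+1$ barycentric coordinates tie for the maximum. This gives $\dim K'\le\dim K-j$.

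Now let $y'$ be given. For small $\eta>0$, add to $x_1(t)$ all $y'(t')$ with $t'\in K'$ and $\|t-t'\|\le\eta$. By thickening, this is a family. It is good within distance $\eta$ of $K'$, and still no member of $S$ has been added.

Finally, add $e_i$ at the points of $D_i$ whose distance from $K'$ is at least $\eta$. At such a point, the members of $S$ are indexed by a subset of $I(t)$, so the capacity is respected. ∎

Let $\Lambda$ be a set of words containing the empty word, and let $Z$ be a set of slots. A family is *$(\Lambda,Z)$-admissible* if its words lie in $\Lambda$ and no member of a slot of $Z$ occurs in it. This depends only on which events and selections occur. We say that $\Lambda$ *feeds* an agent $a$ if, for every finite $U\subseteq\Lambda$, there is a value $d$ such that $u\,(a,d)\in\Lambda$ for all $u\in U$.

**Lemma 6.** *Let $x$ be $(\Lambda,Z)$-admissible. Let $C\subseteq P$ be a nonempty set of agents, fed by $\Lambda$ and disjoint from the groups of the slots in $Z$. Assume the following.*

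1. *Every increasing sequence of states with words in $\Lambda$, in which each agent of $C$ acquires infinitely many events, reaches a good state.*
2. *Let $S$ be any slot whose group meets $C$, and let $j$ be its capacity. Every $(\Lambda,Z\cup\{S\})$-admissible extension of a restriction of $x$ of dimension at most $\dim x-j$ has a good $(\Lambda,Z\cup\{S\})$-admissible extension.*

*Then $x$ has a good $(\Lambda,Z)$-admissible extension.*

*Proof.* List the agents of $C$ as $b_1,b_2,\dots$, each infinitely often. We construct successive admissible extensions $x=x_0,x_1,\dots$ and polyhedra $K=K_0\supseteq K_1\supseteq\cdots$ such that:

- $x_l$ is good outside $K_l$;
- on $K_l$, each agent has at least as many events in $x_l$ as it has occurrences in $b_1,\dots,b_l$;
- $x_l$ is good at no point of $K_{l+1}$.

Suppose $a=b_{l+1}$ has occurred $i$ times before. If $i=0$, add the empty cut. Otherwise, split $K_l$ into closed pieces according to the event $g$ of $a$ of rank $i$, and treat each piece as follows. Use Lemma 4 to put $g$ in a cut. If $g$ calls an object $o$, then $(o,g)$ is an enabled item wherever no selection for $o$ is present. By Lemma 5 and assumption 2, we can extend so that every point is good or has a selection for $o$. Restrict attention to the closed set of points that have one.

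At each point under consideration, either $a$ already has an event of rank $i+1$, or such an event is enabled. Since $\Lambda$ feeds $a$, we can choose its detector value so that its words lie in $\Lambda$. Apply Lemma 5 and assumption 2 to this slot. Now every point of $K_l$ is good or has $i+1$ events of $a$.

Let $x_{l+1}$ be an $\varepsilon$-thickening of the resulting family. Let $K_{l+1}$ consist of the points of $K_l$ that have at least $i+1$ events of $a$ and lie at distance at least $\varepsilon$ from the good points of $x_l$. All three requirements hold.

If every $K_l$ were nonempty, some point $t$ would belong to all of them. The sequence $x_l(t)$ would contradict assumption 1. So some $K_l$ is empty, and $x_l$ is good. ∎

### 3.3 Dimension and agreement

We first describe information that suffices for set agreement. A *$k$-plan* is a sequence $(B_1,j_1),\dots,(B_h,j_h)$ with $\sum j_l\le k$, in which each term is an object type of $M$ or has the form $(\{a\},1)$.

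**Lemma 7.** *Suppose the agents can maintain $k$-plans with the following property. In every $(P,Q)$-run, the plans of all correct agents eventually begin with one fixed sequence, in which some group contains a correct agent. Then $\alpha(P,Q)\le k$.*

*Proof.* We use adopt-commit objects, which have wait-free read/write implementations [13]. Each call returns a proposed value and may *commit* it. If a call commits $v$, all calls return $v$. A call commits if all proposals made before it returns are equal.

For each $i\in\{1,\dots,k\}$, take a sequence $AC_{i,1},AC_{i,2},\dots$ of these objects. Only agents' proposals will enter $AC_{i,1}$, and only outputs of $AC_{i,r}$ will enter $AC_{i,r+1}$. Hence at most one value is ever committed for each $i$. Committed values are posted, and every agent decides the first one it sees. At most $k$ values are decided.

A plan assigns to its terms consecutive disjoint intervals of indices, of lengths $j_1,j_2,\dots$. For each term $(B,j)$ and each interval $I$ of length $j$, every member of $B$ has a thread. This thread takes steps only while the agent's current plan assigns $I$ to $(B,j)$. It holds a vector indexed by $I$, initially filled with the agent's proposal. Its round $r$ is as follows.

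1. Propose the vector to an object of type $(B,j)$ reserved for $(B,j,I,r)$. No object is needed for a singleton group.
2. Post the answer in an array reserved for $(B,j,I,r)$, and scan that array. If $s$ distinct answers appear, let $i$ be the $s$-th element of $I$, and let $v$ be the least answer in a fixed order.
3. Call $AC_{i,r}$ with $v_i$. Then call the other $AC_{i',r}$, $i'\in I$, with the thread's own entries. The results form the next vector.

Scans are nested, so threads that obtain the same $i$ in step 2 obtain the same $v$.

In a $(P,Q)$-run, some interval $I$ is eventually assigned forever, by all correct agents, to a term $(B,j)$ with a correct member. For large $r$, only the threads of $(B,j,I)$ call the objects $AC_{i,r}$ with $i\in I$. Consider the first of these calls to return in round $r$. All calls made so far in that round were the first calls of their threads, so those made to the same object proposed the same value. This call therefore commits.

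For large $r$ the caller is correct and posts the value. Hence all correct agents decide. ∎

The following proposition is the main step. Its conclusion makes no reference to the detector.

**Proposition 1 (progress).** *Every $P$-family of dimension less than $\alpha(P,Q)$ has an extension in which, at each point, some member of $Q$ has decided.*

*Proof.* Call a state good if a member of $Q$ has decided in it. Suppose a family $x_0$ of dimension $k$ has no good extension. We show that $\alpha(P,Q)\le k$ by constructing plans.

The agents maintain a growing set of words. It initially consists of the empty word and the words of $x_0$. Each agent $a$ repeatedly reads this set, queries the detector for a value $d$, and posts $u\,(a,d)$ for every word $u$ it read.

Consider a $(P,Q)$-run with history $w$ and correct set $C$, and let $\Lambda$ be the limit set of words. Then $\Lambda$ feeds every agent of $C$. Every word of $\Lambda$ is a subsequence of $u_0w$, where $u_0$ is the concatenation of the initial words. By (E), $u_0w\in\mathcal D$.

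Assumption 1 of Lemma 6 holds for $\Lambda$ and $C$. Indeed, Lemma 3 realizes such a sequence of states by steps whose queries form a subsequence of $u_0w$, in which exactly the agents of $C$ occur infinitely often. By (S) these steps form a run, so a member of $C\cap Q$ decides.

A *witness* is a pair $(x,Z)$, where $x$ is a nonempty $P$-family and
$$\dim x+\sum_{S\in Z}\operatorname{capacity}(S)\le k .$$
It is *valid* for a set of words $\Lambda'$ if $x$ is $(\Lambda',Z)$-admissible and has no good $(\Lambda',Z)$-admissible extension. Every family has a triangulation in which each item occurs on a subcomplex. So there are countably many witnesses up to piecewise linear homeomorphism, and we fix a list of representatives.

A set $\Lambda'$ containing the initial words determines a *chain* of valid witnesses. Start with $(x_0,\emptyset)$. From $(x,Z)$, pass to the first valid witness in the list whose set of slots is $Z$ together with one new slot. Stop when there is none. The groups and capacities of the successive new slots form a $k$-plan. Each agent uses the plan determined by the set of words it last read.

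Admissibility of a family depends on finitely many words, and it persists when words are added. Hence, for each witness, validity for the sets read by a correct agent eventually coincides with validity for $\Lambda$. By induction along the chain of $\Lambda$, the chains of all correct agents eventually begin with that chain.

Let $(x,Z)$ be its last term, and suppose that no group of a slot in $Z$ meets $C$. Assumption 2 of Lemma 6 holds, since a counterexample would be a valid witness continuing the chain. So $x$ has a good $(\Lambda,Z)$-admissible extension, contrary to validity. Some group therefore meets $C$, and Lemma 7 applies. ∎

## 4 Task computability

We now turn families into protocols with a bounded number of rounds, and then derive the main theorem and its consequences.

### 4.1 From families to rounds

An *$\alpha$-protocol* is a full-information protocol with a fixed finite sequence of rounds, of two kinds.

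- In an *exchange*, each agent receives the views of a set of agents that includes itself. These sets are nested.
- In a *$(P,Q)$-election*, each member of $Q$ receives the view of one agent, who is in $Q$ or is an outsider. At most $\alpha(P,Q)$ members of $Q$ are chosen.

It *solves* a task if all agents output, and the outputs of any set of agents lie in $\Delta$ of the inputs they have heard of.

An $\alpha$-protocol can be executed in $M$. For an exchange, write and scan a fresh array. For an election, post the view and apply Lemma 1. It can also be executed by iterating $\mathcal A_\alpha$, with one iteration for each round, by Lemma 2.

**Proposition 2.** *If the states satisfy (Safety) and the conclusion of Proposition 1 for every pair, then the task is solved by an $\alpha$-protocol.*

*Proof.* An agent is *active* until it outputs. Afterwards it only relays information. Each active agent holds a state, initially its own input. We maintain three invariants:

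- the union of the states of the active agents is a state;
- each of these states contains only inputs that its holder has heard of;
- their intersection $J$ never shrinks.

The protocol consists of *phases*, each associated with a pair $(P,Q)$. For a given phase, let $K$ be the following finite complex. Its vertices are the states that can be held at the start of the phase, over all executions. Its simplexes are the sets of vertices whose union is a state. Realize $K$ in barycentric coordinates, and let $x(t)$ be the intersection of the vertices in the support of $t$. This defines a family.

Let $K_0$ consist of the simplexes with at most $\alpha(P,Q)$ vertices, each of which has inputs for exactly the agents of $P$. Extend $x$ over $K_0$ so that a member of $Q$ has decided at every point of $K_0$. Call the resulting family on $K$ $x'$. Choose $\varepsilon<1/(n+1)$ such that $(x')^{2\varepsilon}$ is a family. The phase has four steps.

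1. Hold a $(P,Q)$-election. An active agent that receives the view of an active member of $Q$ places itself at the vertex given by that member's state. Every other active agent places itself at its own state.
2. In each of several exchanges (at least one), every active agent moves to the average position of the active agents it sees. All these averages give weight at least $1/(n+1)$ to a common point, so the diameter shrinks by a factor $n/(n+1)$. After a fixed number of exchanges, the positions $t_a$ are within $\varepsilon$ of one another.
3. Each active agent $a$ takes as its new state $(x')^\varepsilon(t_a)$, together with all inputs it has heard of.
4. Hold one more exchange. An active agent outputs if every state it receives from an active agent contains its deciding event. Otherwise it takes the union of those states.

Let $f$ be an active agent with the smallest view in the last exchange of step 2. Every active agent has heard of everything that $f$ has.

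*The invariants hold.* For every active $a$,
$$J\ \subseteq\ x'(t_f)\ \subseteq\ (x')^\varepsilon(t_a)\ \subseteq\ (x')^{2\varepsilon}(t_f),$$
and the last set is a state. The point $t_a$ gives weight at least $1/(n+1)$ to some vertex, which is a state that $a$ has heard about. This vertex is in the support of every point within $\varepsilon$ of $t_a$. So $(x')^\varepsilon(t_a)$ contains only inputs that $a$ has heard of. Adding further true inputs, and taking unions in step 4, preserves the invariants.

*The outputs are correct.* In step 4, all active agents receive the state of an active agent with the smallest view. So when an agent outputs, its deciding event enters $J$. Consequently, all events that are ever output lie in one state. For any set of agents, their deciding events and the items below them form a state whose inputs these agents have heard of. Now apply (Safety).

*All agents output.* Suppose some agent is active. Let $P$ be the set of agents whose inputs lie in $J$, and let $Q$ be the set of active members of $P$. If $Q$ is empty, then $f\notin P$, and any phase enlarges $P$.

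Otherwise, consider a phase for $(P,Q)$. If $f$ hears of an outsider by the end of step 2, then step 3 enlarges $P$. Suppose it does not. Every active agent that influences $t_f$ is then in $Q$, and it elected a member of $Q$. The elected states have inputs for exactly $P$, and there are at most $\alpha(P,Q)$ of them. Hence $t_f\in K_0$. After step 3, all active agents hold the same deciding event of some member of $Q$, and that member outputs in step 4.

A *sweep* consists of one phase for each pair. While some agent is active, each sweep increases the sum of $|P|$ and the number of agents that have output. So $2n+2$ sweeps suffice. ∎

### 4.2 Solving the blocks

Regard a block as a task. The agents must output a simplex of the block whose carrier consists of participants.

**Proposition 3.** *For every pair $(P,Q)$, the block $L(P,Q,k)$ with $k=\alpha(P,Q)$ is solvable in $M$.*

*Proof.* Let $\Pi$ be the wait-free read/write protocol for two immediate snapshot rounds [6]. It ignores the detector. Call the members of $Q$ and the outsiders *releasers*, and call a state *released* if a releaser has decided in it.

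We modify the states of $\Pi$. For each $q\in Q$, introduce a *ticket*, whose prerequisite is the input of $q$. The tickets form a slot of capacity $k$. A first event of $q$ is admitted only if it has the ticket of $q$ as an additional prerequisite, or its cut contains the deciding event of a releaser.

The proofs of Lemmas 3–5 and Proposition 2 apply unchanged. It therefore suffices to verify the two hypotheses of Proposition 2.

*Safety.* Realize a state by Lemma 3. Until a releaser decides, the only members of $Q$ to have started are ticket holders. If no releaser has decided yet, run one alone until it does. Choose a member of $Q$ that has started, if there is one. Otherwise choose any member of $Q$ if $k\geq1$, and an outsider if $k=0$. An outsider exists in that case because $\alpha(A,Q)\ge1$. Then let all agents finish.

Let $b$ be the first releaser to decide. At most $k$ members of $Q$ had started by then, so $|H_b\cap Q|\le k$. If $H_Q\subseteq H_b$, the execution belongs to the block. Otherwise $H_Q\supsetneq H_b$, so $b$ is an outsider in $H_Q$, and the execution again belongs to the block. The decisions in the original state mention only agents that have events in it.

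*Progress.* Let $\Lambda$ be the set of all words. An agent is *frozen* if one of its event slots is in $Z$. An agent $a$ with an input is *free* in a family if $a\notin Q$, or if every point contains either its ticket or a cut with a releaser's deciding event.

The proof of Lemma 6 applies to $C=\{a\}$ when $a$ is free and not frozen, since freedom allows us to create its first event. Suppose that a decision by $a$ makes a state good. Then assumption 1 follows from wait-freedom, and we obtain the following rule.

$(*)$ *To make the family good, it suffices to treat extensions of its restrictions in which $a$ is also frozen and the dimension is smaller by at least one.*

Take a pair $(P',Q')$ and a $P'$-family of dimension $d<\alpha(P',Q')$. We must make a member of $Q'$ decide at each point. Put $X'=P'\setminus(P\cup Q')$. By (1),
$$d-|Q'\setminus Q|<|Q'\cap Q|,\qquad d-|Q'\setminus Q|-|X'|<k. \tag{2}$$

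Apply $(*)$ to each agent of $Q'\setminus Q$ in turn. We are left with a family $x$ of dimension less than $|Q'\cap Q|$ in which only those agents are frozen.

We claim that $x$ has a released extension respecting its frozen slots. To prove the claim, take "good" to mean "released" and apply $(*)$ to the agents of $X'$, who are outsiders. By (2), it remains to treat the case $Y=\emptyset$ of the following situation. The frozen members of $Q$ form a set $Y$, they hold tickets at every point of the family $y$, and
$$\dim y+|Y|<\min(k,|Q'\cap Q|).$$

We argue by induction on $\dim y$, the empty family being trivial. The tickets of agents outside $Y$ behave as a slot of capacity $k-|Y|>\dim y$. One of them is enabled everywhere, since $|Y|<|Q'\cap Q|$. Lemma 5 applies with an empty wall, and it gives each point a ticket of some $q\in Q\setminus Y$. On the closed set where $q$ has its ticket, $q$ is a free, unfrozen releaser. Rule $(*)$ replaces $Y$ by $Y\cup\{q\}$ and lowers the dimension. This proves the claim.

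Finally, use Lemma 4 to put a releaser's deciding event in a cut at every point of the released extension. All members of $Q'\cap Q$ are now free and unfrozen. Applying $(*)$ to each of them makes the dimension negative, so nothing remains to be treated. ∎

### 4.3 The computability theorem

*Proof of Theorem 1.* Suppose the task is solvable in $M$. By (Safety) and Propositions 1 and 2, it is solved by an $\alpha$-protocol. Executing that protocol by iterations of $\mathcal A_\alpha$ defines $\delta$.

Conversely, suppose $\delta$ is given. By Proposition 3, the agents can solve the $Nr$ blocks one after another in $M$. Before entering a block, each agent posts its current full-information view. After the block, it computes its next view from its output and the posted views of the agents it has heard of.

Every finite execution can be prolonged until all agents finish. So the final views form a simplex of $\mathcal I[\mathcal A_\alpha^r]$, and its carrier consists of inputs of participants. Each agent decides by applying $\delta$. ∎

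**Theorem 2 (classification).** *Let $M$ and $M'$ be eventual systems on $A$. Then $M$ solves every task that $M'$ solves if and only if $\alpha_M(P,Q)\le\alpha_{M'}(P,Q)$ for all pairs. In particular, eventual systems on $A$ fall into finitely many classes with respect to task solvability.*

*Proof.* If the inequalities hold, then $\mathcal I[\mathcal A_{\alpha_M}^r]$ is a subcomplex of $\mathcal I[\mathcal A_{\alpha_{M'}}^r]$, and we can restrict the map of Theorem 1. The converse follows from Lemma 1. By (1), there are finitely many possible agreement functions. ∎

### 4.4 Applications

We compute $\alpha$ for three familiar kinds of systems, and then show that condition (E) cannot be dropped.

**Adversaries.** Define $\operatorname{setcon}(\emptyset)=0$ and, for $\mathcal C\ne\emptyset$,
$$\operatorname{setcon}(\mathcal C)=1+\max_{C\in\mathcal C}\ \min_{a\in C}\ \operatorname{setcon}\{C'\in\mathcal C:C'\subseteq C\setminus\{a\}\}.$$
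This is the least $k$ for which $k$-set agreement is solvable against $\mathcal C$ [16]. Hence
$$\alpha(P,Q)=\operatorname{setcon}\{C\in\mathcal C:C\subseteq P,\ C\cap Q\ne\emptyset\}.$$
So every adversary, fair or not, has a computable affine task. It is also decidable whether one adversary solves all the tasks of another.

**Example 1.** The adversary with live sets $\{a\}$, $\{b,c\}$ and $\{a,b,c\}$ is not fair [22]. It has $\alpha(A,A)=2$ but $\alpha(A,\{b,c\})=1$. In the block for the latter pair, one of $b$ and $c$ does not hear of the other.

**Objects.** Consider the wait-free system with all types $(B,j)$ such that $|B|=m$, where $j\le m$. These also implement $j$-set agreement for any $m$ callers not known in advance: each caller passes its value through the objects of all its groups, in a fixed order. The set-consensus partial order [8] gives
$$\alpha(P,Q)=j\lfloor |Q|/m\rfloor+\min(j,\,|Q|\bmod m).$$
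Test-and-set, fetch-and-add, swap and stacks are wait-free equivalent to two-agent consensus [3, 1]. They therefore share the action model with $\alpha(P,Q)=\lceil|Q|/2\rceil$.

**Leader oracles.** The detector $\Omega_k$ eventually gives all agents the same set of at most $k$ agents, one of them correct. The detector anti-$\Omega_k$ outputs sets of $n+1-k$ agents, and eventually omits some fixed correct agent. Both solve $k$-set agreement with any number of crashes [25, 17].

Choose $Q_0\subseteq Q$ of size $\min(k,|Q|)$. For each detector, there is a constant answer that is legal whenever the correct agents lie in $Q_0$. The wait-free impossibility of set agreement [5, 20] then gives $\alpha(P,Q)=\min(k,|Q|)$. By Theorem 2, these two detectors and $k$-set agreement objects solve exactly the same tasks, including colored ones.

**Detectors that are not eventual.** Here the first answers of a detector can encode a covering of a circle, and tasks can detect its degree.

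**Theorem 3.** *With at least six agents, there are continuum many failure detectors, each allowing any nonempty set of correct agents, no two of which solve the same tasks in read/write memory. Some of them are equivalent to no affine task.*

*Proof.* Partition $A$ into groups $G_0,G_1,G_2$, each with at least two agents. For $d\ge1$, let $Y_d$ be the cycle on $\mathbb Z/3d$, and color each vertex $v$ by $c(v)=v\bmod 3$.

For a nonempty set $R$ of positive integers, define a detector $\mathcal D_R$. A history is legal if all its values lie in one edge of one cycle $Y_d$ with $d\in R$, and $G_{c(v)}$ contains a correct agent for every value $v$ that occurs. Values are tagged with their cycle. Condition (S) holds.

For a finite nonempty set $F$ of positive integers, define an inputless task $T_F$. The outputs must lie in one edge of one cycle $Y_f$ with $f\in F$. A vertex of color $i$ may be output only if a member of $G_i$ participates.

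We claim that *$\mathcal D_R$ solves $T_F$ if and only if every $d\in R$ has a divisor in $F$.*

Suppose such divisors $f(d)$ exist. An agent writes its name and queries the detector, obtaining a vertex $v$ of $Y_d$. It waits until a member of $G_{c(v)}$ has written, and outputs $v\bmod 3f(d)$ in $Y_{f(d)}$. This solves $T_F$.

Conversely, fix a protocol for $T_F$ and some $d\in R$. For a vertex $v$ of $Y_d$, let $\varphi(v)$ be the output of the first member of $G_{c(v)}$ when it runs alone and always receives $v$. This output has color $c(v)$.

Now let only $G_{c(v)}\cup G_{c(v+1)}$ participate, and answer $v$ to the first group and $v+1$ to the second. This gives a read/write protocol. Each of its runs with at most one crash is legal, since both groups retain a correct agent. The edges with colors $c(v)$ and $c(v+1)$ are pairwise disjoint, and all outputs in such a run lie in one of them. So the agents agree on an edge.

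A read/write protocol that achieves agreement despite one crash cannot have two possible decisions from the same initial configuration [11, 12]. The solo executions defining $\varphi(v)$ and $\varphi(v+1)$ are both prefixes of these runs. Hence they determine the same edge, and $\varphi(v+1)=\varphi(v)+1$ in a single cycle $Y_f$. Going once around $Y_d$ shows that $f$ divides $d$. This proves the claim.

Finally, choose distinct primes $p_1,q_1,p_2,q_2,\dots$. For a set $X$ of positive integers, put
$$R_X=\Big\{q_l\prod_{i\in X,\ i\le l}p_i\ :\ l\ge1\Big\},\qquad F_i=\{p_i,q_1,\dots,q_i\}.$$
By the claim, $\mathcal D_{R_X}$ solves $T_{F_i}$ exactly when $i\in X$. These detectors are therefore pairwise inequivalent. There are only countably many affine tasks, which proves the last assertion. ∎

## 5 Conclusions

Every system built from an adversary, an eventual failure detector and set-agreement objects is described by one finite action model. The simplicial semantics of DEL therefore applies to all of these systems, and their power to solve tasks is determined by set agreement among groups of agents. Theorem 3 shows that no finite description can cover all failure detectors.

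Several questions remain. Our action model has exponentially many rounds, whereas two suffice for fair adversaries, and we do not know the smallest possible number. We have not determined which tables of integers are agreement functions. Lemma 5 relies on the fact that any choice of at most $j$ values is legal for a set-agreement object. An extension to arbitrary deterministic objects would need a different description of their walls.
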